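\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{defconst}[lemma]{Definition/Construction}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand{\env}{^{\rm e}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Untwisting the cohomology of twisted tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E30, 16E40, 16S80, 16W50}
\keywords{Twisted tensor products, cocycle twists, Hochschild
cohomology, quantum complete intersections}

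\begin{document}

\begin{abstract}
Bergh and Oppermann proved that the $\Ext$-algebra of a twisted
tensor product of modules is a twisted tensor product of
$\Ext$-algebras. We show that this follows from the untwisted case by
a single associativity identity. The same argument gives their
theorem on Hochschild cohomology. As an application, we obtain a
short proof of their criterion for a quantum complete intersection to
have finitely generated cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ and $\Gamma$ be algebras over a field, graded by
abelian groups. In a twisted tensor product $\Lambda \otimes^t
\Gamma$, homogeneous elements of the two factors commute up to a
scalar prescribed by a bicharacter $t$. The first main theorem of
Bergh and Oppermann \cite[Theorem~3.7]{BO} states that graded modules
$M$ and $N$ satisfy
\[ \Ext^*_{\Lambda \otimes^t \Gamma}(M \otimes^t N, M \otimes^t N)
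\cong \Ext^*_{\Lambda}(M,M) \otimes^{\tilde t} \Ext^*_{\Gamma}(N,N), \]
where $\tilde t$ is $t$ multiplied by the Koszul sign, and that the
analogous formula holds for the $\Ext$-bimodule of two such products.
For $t=1$ this is the classical K\"unneth formula. Their second
theorem \cite[Theorem~4.7]{BO} describes the Hochschild cohomology
ring of $\Lambda \otimes^t \Gamma$ in the degrees where $t$ is
trivial.

The proof in \cite{BO} examines in turn how $\otimes^t$ treats
shifts, projective modules, homomorphisms, endomorphism rings and
resolutions (Lemmas~3.2--3.6 there), and starts again for bimodules
(Lemmas~4.3--4.6 there). The results have since been extended to
Gerstenhaber brackets \cite{GNW}, to the whole Hochschild cohomology
ring \cite{BW}, and to other ground rings \cite{WW}. These papers
also work with twisted tensor products of resolutions, and follow the
scalars through explicit differentials and diagonal maps.

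In this paper we avoid all of these steps by separating the twist
from the tensor product. The multiplication of \emph{any} graded
algebra may be rescaled by a bicharacter. If one rescales the action
on modules and the evaluation of maps by the same rule, then
resolutions and $\Hom$-complexes keep their differentials, since
these have degree zero. Thus the $\Ext$-groups do not change, and the
Yoneda product is rescaled like every other product
(Proposition~\ref{prop.twist}). Applied to the ordinary tensor
product, this is the theorem of Bergh and Oppermann
(Theorem~\ref{thm.ext}). The only calculation in this reduction is
the identity \eqref{eq.assoc}. For Hochschild cohomology, the twisted
and untwisted complexes are equal in the relevant degrees
(Theorem~\ref{thm.hh}). We use no result of \cite{BO}, and we include
the proof of the classical case $t=1$, which serves both theorems.

The rescaling is not new. It is the cocycle twist of Artin, Schelter
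and Tate \cite{AST}, and the invariance of the category of graded
modules is a special case of a theorem of Zhang \cite{Zhang}. Its
effect on Koszul duals was studied by Davies \cite{Davies}, and its
effect on finite generation of Hochschild cohomology in
\cite{HNUVVW}. Closest to our argument is recent work of Xia
\cite[Section~3]{Xia}, who compares $\Ext$-groups under Zhang twists,
as vector spaces, in order to pass from quantum complete
intersections to commutative ones. Our contribution is the
observation that twisting, applied to maps of all degrees, proves the
theorems of \cite{BO} together with their multiplicative structure.

The last section concerns quantum complete intersections. By
untwisting all the variables at once, we reprove that such an algebra
has finitely generated cohomology exactly when its parameters are
roots of unity (Theorem~\ref{thm.qci}).

\section{Notation}

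We work over a field $k$, and $\otimes$ means $\otimes_k$. Modules
are left modules. Maps act on the right, so $ff'$ means $f$ followed
by $f'$. A linear map $f \colon X \to X'$ of spaces graded by an
abelian group $G$ has \emph{degree} $g$ if $X_{g'} f \subseteq
X'_{g'+g}$ for all $g'$. A \emph{bicharacter} is a map from a product
of two abelian groups to $k^\times$ which is a homomorphism in each
variable. Elements and maps in formulas are homogeneous, and inside a
bicharacter they stand for their degrees.

Let $\Delta$ be a $G$-graded algebra, and let $\PP$ and $\PP'$ be
graded projective resolutions of graded modules $X$ and $X'$, with
differentials $d$ of degree zero. We write
$\Hom^{i,g}_\Delta(\PP,\PP')$ for the space of families of
$\Delta$-linear maps $P_n \to P'_{n-i}$ of degree $g$. The direct sum
of these spaces is a complex $\Hom_\Delta(\PP,\PP')$, with
differential
\[ \partial f = fd - (-1)^i df. \]
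Its cohomology is the $(\ZZ \oplus G)$-graded space
$\Ext^*_\Delta(X,X')$, and composition induces the Yoneda product.
The augmentation of $\PP'$ gives a quasi-isomorphism
$\Hom_\Delta(\PP,\PP') \to \Hom_\Delta(\PP,X')$. Hochschild
cohomology is $\HH^*(\Delta) = \Ext^*_{\Delta\env}(\Delta,\Delta)$,
where $\Delta\env = \Delta \otimes \Delta^{\rm op}$.

\begin{definition}
A graded module is \emph{finitely resolved} if it has a resolution by
finitely generated graded projective modules.
\end{definition}

Over a Noetherian algebra this just means finitely generated. A
homomorphism from a finitely generated graded module to a graded
module is a finite sum of homogeneous ones. Hence, for finitely
resolved $X$, the space $\Ext^*_\Delta(X,X')$ is the ordinary $\Ext$
of the underlying modules.

Next we recall the twisted tensor products of \cite{BO}.

\begin{definition}
Let $\Lambda$ and $\Gamma$ be algebras graded by abelian groups $A$
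and $B$, and let $t \colon A \times B \to k^\times$ be a bicharacter.
The algebra $\Lambda \otimes^t \Gamma$ is the $(A \oplus B)$-graded
space $\Lambda \otimes \Gamma$ with the product
\begin{equation} \label{eq.ttp}
(u \otimes v)(u' \otimes v') = t(u',v)\, uu' \otimes vv'.
\end{equation}
If $M$ and $N$ are graded modules, or bimodules, over $\Lambda$ and
$\Gamma$, then the same formula defines a module, or bimodule,
$M \otimes^t N$ over $\Lambda \otimes^t \Gamma$.
\end{definition}

In \cite{BO} the degrees of maps are labelled with the opposite sign.
This affects none of the theorems, because $t(-a,-b) = t(a,b)$.

\section{Twists of graded modules}

In this section $\Delta$ is an algebra graded by an abelian group
$G$, and $c \colon G \times G \to k^\times$ is a bicharacter. We use
$c$ to modify all products simultaneously.

\begin{defconst}
Suppose that $xy$ denotes a product in a graded algebra, the action
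of such an algebra on a graded module, the value of a linear map on a
vector, or the composite of two linear maps. In each case we put
\[ x * y = c(x,y)\, xy. \]
Then $x*y = xy$ whenever $x$ or $y$ has degree zero. Since degrees
add under products, we have
\begin{equation} \label{eq.assoc}
\begin{aligned}
(x*y)*z &= c(x,y)\,c(x,z)\,c(y,z)\; (xy)z, \\
x*(y*z) &= c(x,y)\,c(x,z)\,c(y,z)\; x(yz).
\end{aligned}
\end{equation}
So an associative law holds for $*$ if and only if it holds for the
original products. In particular, $*$ makes $\Delta$ into a graded
algebra $\Delta^c$, and a graded $\Delta$-module or bimodule $X$ into
a graded $\Delta^c$-module or bimodule $X^c$. Twisting by $c^{-1}$
reverses the construction.
\end{defconst}

Linearity of a map and the definition of a composite are associative
laws too. This is why cohomology commutes with twisting.

\begin{proposition} \label{prop.twist}
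For all graded $\Delta$-modules $X$ and $X'$ there are
identifications of $(\ZZ \oplus G)$-graded spaces
\[ \Ext^*_{\Delta^c}(X^c, X'^c) = \Ext^*_\Delta(X,X'), \]
under which the Yoneda product over $\Delta^c$ is
$\xi * \xi' = c(\xi,\xi')\, \xi\xi'$.
\end{proposition}

\begin{proof}
For a homogeneous $k$-linear map $f$, let $f^c$ be the map
$x \mapsto x*f$. The assignment $f \mapsto f^c$ is a linear bijection
on the maps of each degree, and it is the identity in degree zero.
Applying \eqref{eq.assoc} to the triples $(\delta,x,f)$, where
$\delta \in \Delta$, and $(x,f,f')$ gives
\[ f \text{ is $\Delta$-linear} \iff f^c \text{ is $\Delta^c$-linear},
\qquad\qquad f^c f'^c = (f*f')^c. \]
In degree zero, this says that $X \mapsto X^c$ is an isomorphism
between the categories of graded modules. It therefore takes
projective resolutions $\PP, \PP'$ of $X, X'$ to projective
resolutions $\PP^c, \PP'^c$ of $X^c, X'^c$, with the same
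differentials. As $d$ has degree zero, we have $f^c d = (fd)^c$ and
$d f^c = (df)^c$. Thus $f \mapsto f^c$ is an isomorphism of complexes
$\Hom_\Delta(\PP,\PP') \to \Hom_{\Delta^c}(\PP^c,\PP'^c)$ which
carries $*$ to composition.
\end{proof}

Homogeneous generators of $X$ also generate $X^c$, so twisting
preserves finitely resolved modules as well.

Now let $\Lambda$, $\Gamma$ and $t$ be as in \eqref{eq.ttp}. What we
need to know about tensor products is the classical formula
\cite[Chapter~XI]{CE}, in which $t$ does not appear. We recall it with
its usual proof.

\begin{lemma} \label{lem.kunneth}
For graded $\Lambda$-modules $M,M'$ and graded $\Gamma$-modules
$N,N'$ there are degree preserving maps
\[ \kappa \colon \Ext^*_\Lambda(M,M') \otimes \Ext^*_\Gamma(N,N')
\longrightarrow
\Ext^*_{\Lambda \otimes \Gamma}(M \otimes N, M' \otimes N'), \]
which are bijective if $M$ and $N$ are finitely resolved. They take
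the product $(\xi \otimes \eta)(\xi' \otimes \eta') = (-1)^{i'j}
\xi\xi' \otimes \eta\eta'$ to the Yoneda product, where $i'$ and $j$
are the cohomological degrees of $\xi'$ and $\eta$.
\end{lemma}

\begin{proof}
Let $\PP,\PP',\QQ,\QQ'$ resolve $M,M',N,N'$. Over a field, homology
commutes with $\otimes$, so $\PP \otimes \QQ$ is a projective
resolution of $M \otimes N$. For maps $f$ and $h$ of cohomological
degrees $i$ and $j$, and $q \in Q_n$, put
$(p \otimes q)(f \otimes h) = (-1)^{in} pf \otimes qh$. Then
\[ (f \otimes h)(f' \otimes h') = (-1)^{i'j} ff' \otimes hh', \qquad
\partial(f \otimes h) = (-1)^j \partial f \otimes h
+ f \otimes \partial h, \]
where the second rule follows from the first, as the differential of
$\PP \otimes \QQ$ is $d \otimes 1 + 1 \otimes d$. Passing to
cohomology gives $\kappa$ and the product formula. By the
augmentations of $\PP'$ and $\QQ'$, the map $\kappa$ is also induced
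by
\[ \Hom_\Lambda(\PP,M') \otimes \Hom_\Gamma(\QQ,N') \longrightarrow
\Hom_{\Lambda \otimes \Gamma}(\PP \otimes \QQ, M' \otimes N'). \]
If all $P_m$ and $Q_n$ are finitely generated, this is bijective.
Indeed, by additivity it suffices to take $P_m = \Lambda$ and
$Q_n = \Gamma$, and then both sides are $M' \otimes N'$.
\end{proof}

Twisting this formula gives our main result, which is
\cite[Theorem~3.7]{BO}.

\begin{theorem} \label{thm.ext}
Let $M,M'$ and $N,N'$ be finitely resolved graded modules over
$\Lambda$ and $\Gamma$, respectively, and put
$\tilde t((i,a),(j,b)) = (-1)^{ij}\, t(a,b)$. There is an isomorphism
of graded algebras
\[ \Ext^*_{\Lambda \otimes^t \Gamma}(M \otimes^t N, M \otimes^t N)
\cong \Ext^*_\Lambda(M,M) \otimes^{\tilde t} \Ext^*_\Gamma(N,N), \]
and likewise for $M'$ and $N'$. Over these two algebras there is an
isomorphism of graded bimodules
\[ \Ext^*_{\Lambda \otimes^t \Gamma}(M \otimes^t N, M' \otimes^t N')
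\cong \Ext^*_\Lambda(M,M') \otimes^{\tilde t} \Ext^*_\Gamma(N,N'). \]
\end{theorem}

\begin{proof}
On $G = A \oplus B$ take the bicharacter
\begin{equation} \label{eq.c}
c((a,b),(a',b')) = t(a',b).
\end{equation}
Then \eqref{eq.ttp} says that $\Lambda \otimes^t \Gamma =
(\Lambda \otimes \Gamma)^c$ and $M \otimes^t N = (M \otimes N)^c$.
Proposition~\ref{prop.twist} and Lemma~\ref{lem.kunneth} therefore
identify the spaces in the statement. They also show that, for
$\xi'$ of degree $(i',a')$ and $\eta$ of degree $(j,b)$, the Yoneda
product over $\Lambda \otimes^t \Gamma$ is
\[ (\xi \otimes \eta) * (\xi' \otimes \eta')
= t(a',b)\, (-1)^{i'j}\, \xi\xi' \otimes \eta\eta'. \]
This is \eqref{eq.ttp} for $\tilde t$. It holds for all composable
classes, so it covers both algebras and both actions on the bimodule.
\end{proof}

We close the section by explaining the role of finiteness.

\begin{remarks} \label{rem.finite}
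(i) Proposition~\ref{prop.twist} has no finiteness hypothesis. For
arbitrary graded modules the proof above gives a multiplicative map,
which is bijective exactly when $\kappa$ is. The twisted formula thus
holds whenever the untwisted one does.

(ii) The statement in \cite{BO} speaks of finitely generated modules,
but its proof uses resolutions with finitely generated terms. Some
such hypothesis is necessary even for $t=1$. Let $\Lambda = \Gamma$
be the tensor algebra of an infinite dimensional space $V$, trivially
graded. The module $k$ has the resolution $\Lambda \otimes V \to
\Lambda$. So $\kappa$ is bijective in degree one, while in degree two
it is the proper inclusion $V^* \otimes V^* \to (V \otimes V)^*$, up
to sign. Hence the source of $\kappa$ is generated in degree one and
its target is not.
\end{remarks}

\section{Twists of bimodules}

We continue with $\Delta$, $G$ and $c$ as above, and consider the
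subgroup
\[ G' = \{ g \in G \mid c(g,g') = c(g',g) = 1
\text{ for all } g' \in G \}. \]
A superscript $G'$ indicates the sum of the components whose
$G$-degree lies in $G'$. In these degrees the twist has no effect on
Hochschild cohomology.

\begin{proposition} \label{prop.bimod}
Let $\PP$ be a graded projective bimodule resolution of $\Delta$.
Then $\PP^c$ is such a resolution of $\Delta^c$, and $\PP$ and
$\PP^c$ have the same bimodule endomorphisms of every degree in $G'$.
Consequently $\HH^{*,G'}(\Delta^c) = \HH^{*,G'}(\Delta)$ as graded
algebras.
\end{proposition}

\begin{proof}
Let $f \colon X \to X'$ be a $k$-linear map of graded bimodules, with
degree in $G'$. Then $c(\delta,xf) = c(\delta,x)$ and
$c(xf,\delta) = c(x,\delta)$. Hence $f$ is a map of
$\Delta$-bimodules if and only if it is a map of
$\Delta^c$-bimodules. In degree zero this makes $X \mapsto X^c$ an
isomorphism between the categories of graded bimodules, so $\PP^c$ is
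a projective resolution of $\Delta^c$. The two cohomology algebras
are now computed from the same maps, with the same differential and
composition.
\end{proof}

For a tensor product we obtain \cite[Theorem~4.7]{BO}. Again we spell
out the finiteness used in its proof, which holds for all finite
dimensional algebras. Remark~\ref{rem.finite}(i) applies here too.

\begin{theorem} \label{thm.hh}
Suppose that $\Lambda$ and $\Gamma$ are finitely resolved as
bimodules, and put $A' = \{ a \in A \mid t(a,B) = 1 \}$ and
$B' = \{ b \in B \mid t(A,b) = 1 \}$. There is an isomorphism of
graded algebras
\[ \HH^{*,A' \oplus B'}(\Lambda \otimes^t \Gamma) \cong
\HH^{*,A'}(\Lambda) \otimes^{s} \HH^{*,B'}(\Gamma), \]
where $s((i,a),(j,b)) = (-1)^{ij}$.
\end{theorem}

\begin{proof}
The bicharacter \eqref{eq.c} has $G' = A' \oplus B'$. By
Proposition~\ref{prop.bimod}, the left-hand side equals
$\HH^{*,A' \oplus B'}(\Lambda \otimes \Gamma)$. Now apply
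Lemma~\ref{lem.kunneth} over $\Lambda\env \otimes \Gamma\env =
(\Lambda \otimes \Gamma)\env$.
\end{proof}

\section{Quantum complete intersections}

As an application we consider the algebra
\[ \Lambda = k\langle x_1, \dots, x_n \rangle /
(x_i^{a_i},\ x_jx_i - q_{ij}x_ix_j), \]
where $a_i \ge 2$, and $q_{ij} \in k^\times$ for $i<j$. It is graded
by $G = \ZZ^n$, with $x_i$ of degree $e_i$, the $i$th standard basis
vector.

Following \cite{BO}, we say that $\Lambda$ satisfies \textbf{Fg} with
respect to a commutative graded algebra $H$ if the following hold.
The algebra $H$ is Noetherian, has finite dimensional components, and
comes with a graded algebra map to $\Ext^*_\Lambda(M,M)$ for each
finitely generated module $M$. For any two such modules, the two
resulting actions of $H$ on $\Ext^*_\Lambda(M,M')$ agree and make it
a finitely generated $H$-module. For $H = \HH^{2*}(\Lambda)$ one uses
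the maps $- \otimes_\Lambda M$, and then commutativity and agreement
of the actions always hold \cite{SS}. One may also require $H$ to be
compatible with the $\ZZ^n$-grading. This is true of
$\HH^{2*}(\Lambda)$, and we shall not assume it otherwise.

Put $C_i = k[x_i]/(x_i^{a_i})$ and $C = C_1 \otimes \dots \otimes
C_n$. Define $c$ by $c(e_j,e_i) = q_{ij}$ for $i<j$, and
$c(e_i,e_j) = 1$ for $i \le j$. The elements $x_i$ generate $C^c$ and
satisfy the relations of $\Lambda$. Ordered monomials span $\Lambda$,
so $\dim \Lambda \le \dim C$, and therefore
\[ \Lambda = C^c. \]

The cohomology of $C_i$ is read off from periodic resolutions. The
minimal resolution of $k$ has maps $x_i$ and $x_i^{a_i-1}$ in turn.
Hence $E_i = \Ext^*_{C_i}(k,k)$ has dimension one in each
cohomological degree, and its $G$-degrees are $-re_i$ for
$r = 0, 1, a_i, a_i+1, 2a_i, \dots$. The standard bimodule resolution
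$\PP_i$ of $C_i$ has every term $C_i\env$, and its maps are
$x_i \otimes 1 - 1 \otimes x_i$ and $\sum_{r=0}^{a_i-1} x_i^r \otimes
x_i^{a_i-1-r}$ in turn \cite[Exercise~9.1.4]{Weibel}. Moving each
term down two places is a chain endomorphism $\zeta_i$ of $\PP_i$, of
degree $(2,-a_ie_i)$.

These facts suffice to prove \cite[Theorem~5.5]{BO}.

\begin{theorem} \label{thm.qci}
For the algebra $\Lambda$, each of the following conditions implies
the other two.
\begin{enumerate}
\item \textbf{Fg} holds with respect to some $H$.
\item \textbf{Fg} holds with respect to $\HH^{2*}(\Lambda)$.
\item Every $q_{ij}$ is a root of unity.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1), and fix $i<j$. By
Proposition~\ref{prop.twist} and Lemma~\ref{lem.kunneth}, the algebra
$E = \Ext^*_\Lambda(k,k)$ is $(E_1 \otimes \dots \otimes E_n)^c$,
where the tensor product carries Koszul signs. The image of $H$ in
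$E$ is central. So $E$ has finitely many homogeneous generators as a
module over its centre, which is a graded subalgebra. Express in
these generators a nonzero homogeneous element of $E_i$ whose
cohomological degree exceeds all of theirs. Among the coefficients we
find a homogeneous central element $w \neq 0$ of positive
cohomological degree, whose $G$-degree added to that of a generator
is a multiple of $e_i$. All $G$-degrees in $E$ have nonpositive
coordinates, so $w$ lies in $E_i$ and has $G$-degree $-re_i$ with
$r>0$. Let $z \in E_j$ be nonzero of degree $(2,-a_je_j)$. Before
twisting we have $zw = wz \neq 0$, and so
\[ wz = w*z = z*w = q_{ij}^{ra_j}\, wz \]
shows that $q_{ij}^{ra_j} = 1$. This proves (3).

Assume (3), say $q_{ij}^\ell = 1$ for all $i<j$, with $\ell \ge 1$.
Then $\ell\ZZ^n \subseteq G'$. The bimodule resolution $\PP = \PP_1
\otimes \dots \otimes \PP_n$ of $C$ has a basis $(p_m)_{m \in
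\NN^n}$. The map $\zeta_i$ acts on it by $p_m \mapsto p_{m-2e_i}$,
where a negative index gives zero. By Proposition~\ref{prop.bimod},
the maps $\zeta_i^\ell$ are commuting chain endomorphisms of the
bimodule resolution $\PP^c$ of $\Lambda$. Thus the polynomial ring
$R = k[\zeta_1^\ell, \dots, \zeta_n^\ell]$ maps to
$\HH^{2*}(\Lambda)$, and acts on
\[ \HH^*(\Lambda,X) = H^*(\Hom_{\Lambda\env}(\PP^c,X)) \]
for every finite dimensional bimodule $X$, graded or not.

We claim that these $R$-modules are finitely generated. Let
$\mm = (x_1, \dots, x_n)$. A bimodule map from a term of $\PP^c$ to
$k$ is a linear form vanishing on $\mm\PP + \PP\mm$, and twisting
does not change this subspace. Hence $\Hom_{\Lambda\env}(\PP^c,k)$
has zero differential and has the dual basis $(p_m^*)$, with
$\zeta_i^\ell p_m^* = p^*_{m+2\ell e_i}$. This proves the claim for
$X=k$. Every composition factor of a general $X$ is $k$, since $\mm$
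is nilpotent. As $R$ is Noetherian, the claim follows by induction on
length from the long exact cohomology sequence (compare
\cite{EHSST}).

Taking $X = \Lambda$, we see that $\HH^{2*}(\Lambda)$ is Noetherian
with finite dimensional components. Taking $X = \Hom_k(M,M')$, we use
the adjunction
\[ \Hom_{\Lambda\env}(\PP^c, \Hom_k(M,M')) =
\Hom_\Lambda(\PP^c \otimes_\Lambda M, M'), \]
which is natural in $\PP^c$. Since $\PP^c \otimes_\Lambda M$ is a
projective resolution of $M$, it follows that $\Ext^*_\Lambda(M,M')$
is finitely generated over $R$, and hence over $\HH^{2*}(\Lambda)$.
This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST}
M.~Artin, W.~Schelter and J.~Tate, \emph{Quantum deformations of
$\mathrm{GL}_n$}, Comm. Pure Appl. Math. \textbf{44} (1991), 879--895.

\bibitem{BO}
P.~A.~Bergh and S.~Oppermann, \emph{Cohomology of twisted tensor
products}, J. Algebra \textbf{320} (2008), 3327--3338. Numbering as in
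arXiv:0803.3689.

\bibitem{BW}
B.~Briggs and S.~Witherspoon, \emph{Hochschild cohomology of twisted
tensor products}, arXiv:2005.01087.

\bibitem{CE}
H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton
University Press, 1956.

\bibitem{Davies}
A.~Davies, \emph{Cocycle twists of algebras}, arXiv:1502.06101.

\bibitem{EHSST}
K.~Erdmann, M.~Holloway, N.~Snashall, {\O}.~Solberg and R.~Taillefer,
\emph{Support varieties for selfinjective algebras}, $K$-Theory
\textbf{33} (2004), 67--87.

\bibitem{GNW}
L.~Grimley, V.~C.~Nguyen and S.~Witherspoon, \emph{Gerstenhaber
brackets on Hochschild cohomology of twisted tensor products},
J. Noncommut. Geom. \textbf{11} (2017), 1351--1379.

\bibitem{HNUVVW}
H.~Huang, V.~C.~Nguyen, C.~Ure, K.~B.~Vashaw, P.~Veerapen and X.~Wang,
\emph{Twisting Manin's universal quantum groups and comodule
algebras}, arXiv:2209.11621.

\bibitem{SS}
N.~Snashall and {\O}.~Solberg, \emph{Support varieties and Hochschild
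cohomology rings}, Proc. London Math. Soc. (3) \textbf{88} (2004),
705--732.

\bibitem{WW}
X.~Wang and S.~Witherspoon, \emph{Cohomology of twisted tensor
products over commutative rings}, arXiv:2611.26746.

\bibitem{Weibel}
C.~A.~Weibel, \emph{An introduction to homological algebra},
Cambridge University Press, 1994.

\bibitem{Xia}
W.~Xia, \emph{The Auslander--Reiten conjecture for quantum complete
intersections}, arXiv:2609.24007.

\bibitem{Zhang}
J.~J.~Zhang, \emph{Twisted graded algebras and equivalences of graded
categories}, Proc. London Math. Soc. (3) \textbf{72} (1996), 281--311.

\end{thebibliography}

\end{document}
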